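\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[square,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ly}{\boldsymbol{\pounds}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\jb}{\langle\nabla\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{$\qquad\blacksquare$\medskip}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{The Cauchy Problem for Complex Fluids with Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equations of a perfect complex fluid transport a connection whose
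curvature is the density of defects. This paper proves that in three
dimensions, for every order parameter group and every strictly convex energy
density, these equations are well posed in Sobolev spaces if and only if the
connection is flat. If it is not flat, generic data have no solution, even when
a loss of almost half of their derivatives is allowed. Where a quadratic form
built from the curvature and the couple stress is definite, generic $C^\infty$
data have no local $C^2$ solution. The same holds in every Gevrey class of order
greater than two, whereas for analytic energies all data of Gevrey order two
have a solution. The results are applied to Eringen's liquid crystals and to
superfluids with vorticity.
\end{abstract}

\tableofcontents

\section{Introduction}\label{Introduction}

A \textit{perfect complex fluid} with order parameter group $\mathcal O$ is
described by a momentum density $m$, a spin density $\kappa$, a collection
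$\sigma$ of advected densities, and a connection $\gamma$ with values in the Lie
algebra $\mathfrak o$ of $\mathcal O$. In three dimensions these fields obey
\begin{equation}\label{PCF}
\left\lbrace
\begin{array}{l}
\vspace{0.15cm}\partial_tm+\Ly_um+(\dv u)m+\kappa\cdot\mathbf d\nu
+\sigma\cdot\mathbf d\mu+(\dv^\gamma\pi)\cdot\gamma=\pi_a\times B^a,\\
\vspace{0.15cm}\partial_t\kappa+\dv(u\kappa)+\operatorname{ad}^*_\nu\kappa
+\mu\diamond\sigma+\dv^\gamma\pi=0,\\
\partial_t\sigma+\dv(u\sigma)+\sigma\nu=0,\qquad
\partial_t\gamma+\Ly_u\gamma+\mathbf d^\gamma\nu=0.
\end{array}\right.
\end{equation}
Here $u,\nu,\mu,\pi$ are the derivatives of the energy density
$h(m,\kappa,\sigma,\gamma)$ with respect to its four arguments. Thus $u$ is the
fluid velocity and $\pi$ is the couple stress. The curvature $B$ of $\gamma$,
written as a vector field, is the \textit{density of defects}: disclinations in
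a liquid crystal, vortices in a superfluid.

The Hamiltonian structure common to these models was found in \cite{HoKu1987},
\cite{HoKu1988}, and \cite{Ho2002}. In \cite{GBRa2009} it was obtained by affine
Lie-Poisson reduction of a canonical system on $T^*G$, where $G$ is the
semidirect product of the diffeomorphism group with the gauge group. The liquid
crystal equations of \cite{Er2001} were shown there to be a special case. One
attraction of this formulation is that $\gamma$ is an independent variable and
need not be flat. This is what allows it to describe disclinations, which the
Ericksen-Leslie theory cannot do; see \cite{GBRaTr2013}.

The reduction is formal, and leaves open whether the Hamiltonian vector fields
have integral curves. In this paper we show that in the presence of defects they
generically do not. We assume only that $h$ is strictly convex, in the sense of
hypothesis (C) below. The obstruction is the quadratic form
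\begin{equation}\label{Q}
Q(\xi):=(\pi_a\cdot\xi)(B^a\cdot\xi),\qquad \xi\in\R^3,
\end{equation}
and the results are the following.
\begin{itemize}
\item \textit{The Cauchy problem on $T^*G$ is well posed in Sobolev spaces if and
only if the reference connection is flat.} For any other reference connection
and any $s>7/2$, generic data of class $H^s$ have no solution of class $H^r$
with $r>\max(7/2,\,s/2+5/4)$, on any time interval (Theorem \ref{dichotomy}).
\item \textit{Near a point where $Q$ is definite, generic $C^\infty$ data have no
$C^2$ solution.} This statement is local, so no choice of boundary conditions
can alter it. If $\dim\mathcal O\geq3$, such data occur arbitrarily close to
every defect-free state (Theorem \ref{smooth}).
\item \textit{The threshold for solvability is exactly the Gevrey class of order
two.} The preceding statement holds in every Gevrey class of order $\theta>2$.
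For analytic $h$, all data of order two have a unique local solution of that
order (Theorem \ref{gevrey}).
\end{itemize}
When $Q$ is nowhere definite, as happens if $\dim\mathcal O\leq2$, the first and
third results still exclude a fixed loss of derivatives and give Gevrey
solutions. In that case we do not decide whether generic $C^\infty$ data have a
solution.

The mechanism is simple. Defect lines move with the fluid, so a transverse
displacement $ze^{i\xi\cdot x}$ changes $B^a$ by $i(B^a\cdot\xi)z$. The
transverse part of the resulting force $\pi_a\times\delta B^a$ is
$iQ(\xi)|\xi|^{-2}\xi\times z$. It restores one circular polarization and
amplifies the other, at a rate of order $|\xi|^{1/2}$. Convexity of $h$ does not
oppose this motion, because $h$ assigns no tension to the defect lines.

For two-fluid models of neutron stars with perfectly pinned vortices, this
growth rate is visible in the plane wave dispersion relations of
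\cite{GlAnJo2008} and \cite{vHLe2008}. It is also known that systems with a curl
constraint can be symmetrized when the constraint holds, and are only weakly
hyperbolic in their unmodified form; see \cite{PePaRoGr2018},
\cite{DuChPe2020}, and \cite{HaOrKoMa2025}. These facts do not settle the
existence of solutions. The existence theorems we know for liquid crystals with
inertia concern the Ericksen-Leslie equations, which have no defect density
(\cite{ChRaRoSa2016}, \cite{JiLu2017}, \cite{LuYu2025}), or Eringen's equations
in one space dimension (\cite{ChRaRo2021}). The recent models of
\cite{GBRaTr2026}, in which the defects have a dynamics of their own, are not
considered here.

On the analytic side, the nonlinear instability and nonexistence theorems of
\cite{Me2005}, \cite{LeNgTe2018}, and \cite{NdTe2020} need characteristics that
are complex at, or just after, the initial time. Here the characteristics are
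always real and the instability comes from a lower order term, as in the linear
theory of \cite{IvPe1974}. The rate $|\xi|^{1/2}$ is the one found for the
Prandtl equation in \cite{GVDo2010}. Our proofs use oscillating test functions
in the manner of \cite{La1957}, Holmgren's change of variables, and weighted
inequalities of the kind introduced in \cite{Ca1958} and \cite{AgNi1967}.

\hd{Organization of the paper.} In \S\ref{Symmetric} we write \eqref{PCF} as a
symmetric hyperbolic system driven by the curvature, and solve it when the
curvature vanishes. The unstable mode is identified in \S\ref{Mode}. The two
nonexistence theorems are proved in \S\ref{Curved} and \S\ref{Smooth}, and the
Gevrey solutions are constructed in \S\ref{Gevrey}. The last section,
\S\ref{Applications}, treats particular models and two situations in which the
instability is absent.

The rest of this introduction fixes the setting and states the two standard
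tools that are needed.

\hd{Notations and hypotheses.} Let $\mathcal O$ be a finite dimensional Lie group
with a right representation on a finite dimensional space $\mathsf V$. We fix
bases and sum over repeated indices. The unknown is
\[
U=(m,\kappa,\sigma,\gamma):[0,T]\times\T\longrightarrow
\R^3\times\mathfrak o^*\times\mathsf V\times\mathfrak o^3=\R^d,
\qquad \T=(\R/2\pi\mathbb Z)^3.
\]
In \eqref{PCF}, $m$ and $\gamma$ are one-forms,
$(\mu\diamond\sigma)\cdot\nu:=-\mu\cdot(\sigma\nu)$, and
\[
\mathbf d^\gamma\nu=\mathbf d\nu+[\gamma,\nu],\quad
\dv^\gamma\pi=\partial_k\pi^k-\operatorname{ad}^*_{\gamma_k}\pi^k,\quad
B^l=\epsilon^{lik}\left(\partial_i\gamma_k+\tfrac12[\gamma_i,\gamma_k]\right).
\]
The index $a$ refers to the basis of $\mathfrak o$, so that $\pi_a$ and $B^a$ are
vectors in $\R^3$. The function $h$ is smooth on an open set
$\mathcal U\subset\{\sigma\neq0\}$, and all data and solutions take values in
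$\mathcal U$. We fix compact sets $\mathcal K_R$, $R\in\mathbb N$, whose
interiors increase to $\mathcal U$. Throughout the paper we assume:
\begin{enumerate}
\item[\bf(C)] \textit{There is a smooth function $h_0(\sigma)$, positively
homogeneous of degree one, such that the Hessian $H:=(h+h_0)''$ is positive
definite on $\mathcal U$.}
\end{enumerate}
One may think of $h_0=0$. The extra freedom removes any need for convexity in
variables such as the microinertia; see \S\ref{LC}.

The group $G=\operatorname{Diff}^+(\T)\,\circledS\,\mathcal F(\T,\mathcal O)$,
with its $C^\infty$ topology, acts on the advected quantities by
\[
(\sigma,\gamma)(\eta,\chi)=\left((\det\nabla\eta)(\sigma\circ\eta)\chi,\;
\operatorname{Ad}_{\chi^{-1}}\eta^*\gamma+\chi^{-1}T\chi\right).
\]
This action preserves flatness. Each smooth reference pair $(\sigma_*,\gamma_*)$
defines a canonical Hamiltonian system on $T^*G$ whose reduction is \eqref{PCF}.
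Its phase space with $H^s$ momenta, in the right trivialization, is
\[
\mathcal P^s:=\left\{(g,m,\kappa)\in G\times H^s\;\middle|\;
U_0:=\left(m,\kappa,(\sigma_*,\gamma_*)g^{-1}\right)
\text{ has values in }\mathcal U\right\}.
\]
For $s>3/2$ this is an open subset of a completely metrizable space, hence a
Baire space. \textit{Generic} always means outside a meagre set.

We write $\jb=(1-\Delta)^{1/2}$, $\|\cdot\|_p$ for the norm of $H^p(\T)$, and
$\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2$. The
Gevrey class of order $\theta$ is the union over $\delta>0$ of the Hilbert spaces
\[
\mathcal G^\theta_\delta:=\left\{f\mid\exp(\delta\jb^{1/\theta})f\in L^2\right\}.
\]

\hd{Symmetric hyperbolic systems.} The following is the periodic version of the
theorem of \cite{Ka1975}.

\begin{theorem}\label{Kato}
Consider $\partial_tY+A^k(Y)\partial_kY=f(Y)$ on $\mathbb T^n$, with smooth
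coefficients. Suppose that all $S(Y)A^k(Y)$ are symmetric for a smooth positive
definite symmetric matrix $S(Y)$. If $s>n/2+1$, each datum in $H^s$ has a unique
solution in $C([0,T];H^s)$ for some $T>0$, which depends continuously on the
datum.
\end{theorem}

\hd{Paradifferential operators.} A \textit{bounded symbol of order $p$} is a
matrix $a(x,\xi)$ such that
$\|\partial^\alpha_\xi a(\cdot,\xi)\|_{L^\infty}\leq C_\alpha|\xi|^{p-|\alpha|}$
for $|\xi|\geq1/2$. It is a \textit{Lipschitz symbol} if this holds with
$W^{1,\infty}$ in place of $L^\infty$. Fix an even function
$\chi_0\in C_c^\infty(\{|\xi|<1/4\})$ equal to one near the origin, and set
\begin{equation}\label{para}
T_a1:=0,\qquad T_ae^{i\xi\cdot x}:=
\left[\chi_0(-i\nabla_x/|\xi|)a\right](x,\xi)\,e^{i\xi\cdot x},
\quad\xi\in\mathbb Z^3\setminus\{0\}.
\end{equation}
An operator has \textit{order $p$} if it is bounded from $H^q$ to $H^{q-p}$ for
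all $q$. The next statement is Bony's calculus; see Chapters 5 and 6 of
\cite{Me2008}.

\begin{theorem}\label{Bony}
The following hold, with bounds depending on finitely many of the constants
$C_\alpha$.
\begin{enumerate}
\item[\bf(i)] If $a$ is a bounded symbol of order $p$, then $T_a$ has order $p$.
\item[\bf(ii)] If $a,b$ are Lipschitz symbols of orders $p,q$, then
$T_aT_b-T_{ab}$ has order $p+q-1$ and $T_a^*-T_{a^*}$ has order $p-1$.
\item[\bf(iii)] If $a=a(x)$ is Lipschitz, then $a-T_a$ is bounded from $H^{p-1}$
to $H^p$ for $0\leq p\leq1$.
\end{enumerate}
\end{theorem}

\section{Symmetric Form and Defect-Free Flows}\label{Symmetric}

The goal of this section is to isolate the one term of \eqref{PCF} that is not
symmetric hyperbolic. For $\xi\in\R^3$ and
$\hat V=(\hat u,\hat\nu,\hat\mu,\hat\pi)\in\R^d$ put
\[
\ell_1=\xi\cdot\hat u,\quad
\ell_2=m\cdot\hat u+\kappa\cdot\hat\nu+\sigma\cdot\hat\mu,\quad
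\ell_3=\xi_k\hat\pi^k,\quad \ell_4=\hat\nu+\gamma_k\hat u^k,
\]
and define the matrix $J(\xi)=\xi_kJ^k$ by
\begin{equation}\label{J}
J(\xi)\hat V:=\left(\ell_1m+\ell_2\xi+\ell_3\cdot\gamma,\;\;
\ell_1\kappa+\ell_3,\;\;\ell_1\sigma,\;\;\xi\otimes\ell_4\right).
\end{equation}
It is symmetric, since
$\hat V'\cdot J(\xi)\hat V=\ell_1\ell_2'+\ell_1'\ell_2+\ell_3\cdot\ell_4'
+\ell_3'\cdot\ell_4$. Let $\iota:\R^3\to\R^d$ be the inclusion of the
$m$-component, let $D_t=\partial_t+u\cdot\nabla$, and define $F$ and
$\mathsf C(\xi)=\xi_k\mathsf C^k$ by
\[
Fb:=\pi_a\times b^a,\qquad
(\mathsf C(\xi)v)^a:=(B^a\cdot\xi)v-(\xi\cdot v)B^a.
\]

\begin{lemma}\label{form}
There is a smooth map $f:\mathcal U\to\R^d$ such that \eqref{PCF} is the system
\begin{equation}\label{U}
D_tU+J^kH\partial_kU=\iota FB+f(U).
\end{equation}
The equation for $\gamma$ alone implies
\begin{equation}\label{B}
D_tB=\mathsf C^k\iota^TH\partial_kU+[\nu,B].
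\end{equation}
\end{lemma}
\pf Homogeneity gives $h_0''(\sigma)\sigma=0$, so
$\sigma\cdot\mathbf d\mu=\sigma\cdot\mathbf d(\mu+h_0')$. Let
$V=(h+h_0)'(U)$. Expanding the Lie derivatives and divergences, one finds that
the terms with derivatives on the left of \eqref{PCF} are $D_tU+J^k\partial_kV$.
Since $\partial_kV=H\partial_kU$, this is \eqref{U}. Applying $\mathbf d^\gamma$
to the equation for $\gamma$ gives $\partial_tB+\Ly_uB=[\nu,B]$ for the curvature
two-form. In vector notation this reads
$D_tB=(B\cdot\nabla)u-B\dv u+[\nu,B]$, and
$\partial_ku=\iota^TH\partial_kU$.\epf

\begin{proposition}\label{flat}
Let $s>5/2$. Every datum in $H^s$ whose connection is flat has a unique solution
of \eqref{PCF} in $C([0,T];H^s)$ for some $T>0$. The solution depends
continuously on such data.
\end{proposition}
\pf Delete $\iota FB$ from \eqref{U}. The remaining system is symmetrized by
$H$, so Theorem \ref{Kato} applies to it. Both systems contain the same equation
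for $\gamma$. For a solution of either one, $B$ therefore solves \eqref{B},
which is a linear homogeneous transport equation with Lipschitz velocity and
bounded coefficients. Hence $B=0$, and the two systems have the same solutions
with flat data.\epf

\hd{The difference of two solutions.} Let $U,U'$ be solutions of class
$W^{2,\infty}$ in $(t,x)$ with values in $\mathcal K_R$, and set $W=U'-U$,
$b=B'-B$. Subtracting the equations, we get
\begin{equation}\label{difference}
\left\lbrace
\begin{array}{l}
\vspace{0.15cm}D_tW+J^kH\partial_kW-\iota Fb=O(|W|),\\
D_tb-\mathsf C^k\iota^TH\partial_kW=\mathsf ab+O(|W|),
\end{array}\right.
\end{equation}
where the coefficients on the left are those of $U$ and
$\mathsf ab:=(b\cdot\nabla)u'-b\dv u'+[\nu',b]$. The matrix $\mathsf a$ is
Lipschitz, hence a bounded multiplier of $H^{-1/2}$. Its Lipschitz norm and the
constants in $O(|W|)$ depend only on $\mathcal K_R$ and on the $W^{2,\infty}$
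norms of $U$ and $U'$.

\section{The Unstable Mode}\label{Mode}

In \eqref{difference}, $b$ acts on $W$ through an operator of order zero, while
$W$ acts on $b$ through an operator of order one. If $b$ is measured with half a
derivative less than $W$, both couplings have order $1/2$. We now study the
resulting symbol.

In this section $U$ (with $\sigma\neq0$), $\pi$, $B$, $\xi\neq0$, and a positive
definite symmetric $d\times d$ matrix $A$ are independent parameters. The matrix
$A$ will be equal or close to $H$. Put $E:=A^{1/2}\iota$ and
\[
M_1:=\begin{pmatrix}-iA^{1/2}J(\xi)A^{1/2}&0\\0&0\end{pmatrix},\qquad
M_2:=\begin{pmatrix}0&EF\\ i\mathsf C(\xi)E^T&0\end{pmatrix}.
\]
Let $\Pi=\diag(\Pi_0,I)$ be the orthogonal projector onto $\ker M_1$, and let
$N:=\Pi M_2\Pi$.

\begin{lemma}\label{algebra}
The following hold, and all the matrices that occur depend smoothly on the
parameters.
\begin{enumerate}
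\item[\bf(i)] $M_1$ is skew-Hermitian of constant rank, and $\Pi\dot M_1\Pi=0$
for each first derivative $\dot M_1$ with respect to the parameters. There is a
matrix $K$ such that $KM_1-M_1K=N-M_2$.
\item[\bf(ii)] Where $Q(\xi)\neq0$, there are a smooth function $\lambda>0$ and
complementary projectors $P_0,\dots,P_4$, commuting with $\Pi$ and $M_1$, such
that
\[
N=\lambda(P_0+iP_1-P_2-iP_3),\qquad P_jM_1=0\quad(j\leq3).
\]
\item[\bf(iii)] If $Q(\xi)\neq0$ and $\mathbf e\in\R^3$ is not parallel to $\xi$,
then $P_0(E\mathbf e,0)\neq0$.
\end{enumerate}
\end{lemma}
\pf \textbf{(i)} Since $\sigma\neq0$ and $\xi\neq0$, formula \eqref{J} shows that
$\ker J(\xi)$ is defined by $\ell_1=\ell_2=\ell_3=\ell_4=0$. These equations are
independent, as they can be solved in turn for $\xi\cdot\hat u$,
$\xi_k\hat\pi^k$, $\hat\nu$, and $\sigma\cdot\hat\mu$. So the rank is constant
and
\begin{equation}\label{onto}
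\iota^T\ker J(\xi)=\xi^\perp.
\end{equation}
Consequently $\Pi$ is smooth, and so is the inverse $M_1^+$ of $M_1$ on its
range, extended by zero on its kernel. Differentiating $M_1\Pi=0$ and multiplying
by $\Pi$ gives $\Pi\dot M_1\Pi=0$. The upper left block of $M_2$ vanishes, so
$(I-\Pi)M_2(I-\Pi)=0$. Hence $K:=M_1^+M_2\Pi-\Pi M_2M_1^+$ satisfies
\[
KM_1-M_1K=-\Pi M_2(I-\Pi)-(I-\Pi)M_2\Pi=N-M_2.
\]

\textbf{(ii)} By \eqref{onto}, $E^T\Pi_0$ has range $\xi^\perp$. Therefore
$\Pi_0E\xi=0$, and $\Sigma:=E^T\Pi_0E$ is a real positive definite symmetric map
of the plane $\xi^\perp$. Write $\Omega v:=\xi\times v/|\xi|$ and
$q:=Q(\xi)/|\xi|$. For $v\perp\xi$ we have
\[
F\mathsf C(\xi)v=(B^a\cdot\xi)\,\pi_a\times v\equiv q\,\Omega v
\quad\text{modulo }\xi.
\]
The range of $N$ is contained in
\[
\mathsf W:=\left\{(\Pi_0Ew,\mathsf C(\xi)v)\mid
w,v\in\xi^\perp\otimes\mathbb C\right\}.
\]
If $q\neq0$, some $B^a\cdot\xi$ is nonzero, so $(w,v)$ are linear coordinates on
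$\mathsf W$. In these coordinates
\[
N(w,v)=(q\Omega v,\,i\Sigma w),\qquad
N^2(w,v)=(iq\Omega\Sigma w,\,iq\Sigma\Omega v).
\]
The $2\times2$ matrix $\Sigma\Omega$ has trace zero and determinant $\det\Sigma$.
Thus the eigenvalues of $N^2$ on $\mathsf W$ are $\pm\lambda^2$, where
\begin{equation}\label{rate}
\lambda^2:=\frac{|Q(\xi)|}{|\xi|}\sqrt{\det\Sigma}.
\end{equation}
The map $(w,v)\mapsto(w,-v)$ conjugates $N$ to $-N$, so the eigenvalues of $N$ on
$\mathsf W$ are $\pm\lambda$ and $\pm i\lambda$. In particular the whole space is
$\mathsf W\oplus\ker N$. The spectral projectors are
\[
P_j=\frac14\sum_{l=1}^4\left(\frac{N}{i^j\lambda}\right)^l\quad(j\leq3),\qquad
P_4=I-\frac{N^4}{\lambda^4},
\]
and the remaining claims follow from $N\Pi=\Pi N=N$ and $NM_1=M_1N=0$.

\textbf{(iii)} Let $w\neq0$ be the projection of $\mathbf e$ on $\xi^\perp$. Then
$P_0(E\mathbf e,0)=P_0(\Pi_0Ew,0)$ has $v$-coordinate
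$(4\lambda)^{-1}(I+iq\lambda^{-2}\Sigma\Omega)\,i\Sigma w$. Its imaginary part is
$\Sigma w/(4\lambda)\neq0$.\epf

The next lemma shows that the conditions on $Q$ are easily met.

\begin{lemma}\label{perturb}
Let $U$ be a smooth datum and $x_0\in\T$.
\begin{enumerate}
\item[\bf(i)] If $B(x_0)\neq0$, there are gauge transformations of
$(\sigma,\gamma)$, arbitrarily close to the identity, after which $Q$ is not the
zero form at $x_0$.
\item[\bf(ii)] If $B(x_0)=0$ and $\dim\mathcal O\geq3$, then $U$ is a $C^\infty$
limit of data for which $Q$ is definite at $x_0$.
\end{enumerate}
\end{lemma}
\pf A gauge transformation $\chi=\exp\omega$ with $\omega(x_0)=0$ leaves
$\sigma(x_0)$ and $B(x_0)$ unchanged and adds $\mathbf d\omega(x_0)$ to
$\gamma(x_0)$. By (C), the map $\gamma\mapsto\pi$ at fixed $(m,\kappa,\sigma)$ is
a local diffeomorphism. Hence small gauge transformations move $\pi(x_0)$ over a
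neighborhood of its original value. Since $Q$ is linear in $\pi$, and not
identically zero as a function of $\pi$ when $B\neq0$, this proves (i).

For (ii), use such a transformation to make $\xi\mapsto(\pi_a(x_0)\cdot\xi)_a$
injective. Then add $\eps\alpha$ to $\gamma$, where $\alpha(x_0)=0$ and
$\curl\alpha^a(x_0)=\pi_a(x_0)$. At $x_0$, this leaves $\pi$ unchanged and gives
$B^a=\eps\pi_a$. Thus $Q(\xi)=\eps\sum_a(\pi_a\cdot\xi)^2$.\epf

\section{Nonexistence for Curved Connections}\label{Curved}

We first show that an oscillation in the initial momentum must be very small if
the datum is to have a solution with given bounds. No solution with the
unperturbed datum is used, and neither is uniqueness.

\begin{proposition}\label{polynomial}
Let $\bar U_0$ be a smooth datum such that $Q(k)\neq0$ at some point $x_0$, where
$k\in\mathbb Z^3$. Let $\mathbf e\perp k$ be a unit vector, $r>7/2$, and
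$R\in\mathbb N$. There are $C,n_0$ with the following property. If $n\geq n_0$,
$0<\eps\leq n^{-r}$, and \eqref{PCF} has a solution $U$ on $[0,1/R]$ with values
in $\mathcal K_R$ such that
\[
\|U\|_{L^\infty H^r}\leq R,\qquad
U(0)=\bar U_0+\eps\,\iota\mathbf e\cos(nk\cdot x),
\]
then $\eps\leq Cn^{5/2-2r}$.
\end{proposition}
\pf Put $\varrho=n^{-1/2}$. Constants below do not depend on $n,\eps,U$.

\textit{Step 1: a smooth reference flow.} The equations determine a formal Taylor
series in $t$ starting from $\bar U_0$. By Borel's lemma it is the Taylor series
of a smooth $\bar U$, with values in $\mathcal U$ on some interval $[0,T]$,
$T\leq1/R$. Then $\bar U$ and its curvature $\bar B$ solve \eqref{U} and
\eqref{B} up to errors that are $O(t^\infty)$ with all their derivatives. Let
\[
Z=(W,b):=(U-\bar U,B-\bar B),\qquad X:=(W,\jb^{-1/2}b).
\]
Since $r>7/2$, the solution $U$ is bounded in $W^{2,\infty}$. So
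\eqref{difference} holds with the coefficients of $\bar U$ on the left, up to
$O(t^\infty)$. Moreover $\|X\|_{r-1/2}\leq C$ and $b(0)=0$.

\textit{Step 2: the difference is small for a short time.} Set
\[
\mathcal E:=\langle HW,W\rangle+\|b\|^2_{-1/2}+t^{4r-2}.
\]
In $\dot{\mathcal E}$, the transport terms, the symmetric term $HJ^kH\partial_k$,
and the right hand sides of \eqref{difference} contribute at most $C\|X\|^2$. Each
of the two coupling terms contributes at most $C\|W\|_{1/4}\|b\|_{-1/4}$.
Interpolating between $L^2$ and $H^{r-1/2}$, we obtain
\[
\dot{\mathcal E}\leq C\|X\|^2_{1/4}+Ct^{4r-3}\leq C\mathcal E^{1-\frac1{4r-2}}.
\]
As $\mathcal E(0)\leq C\varrho^{4r}$, this gives
$\|X\|\leq C(\varrho+t)^{2r-1}$. Interpolating again,
$\|X\|_p\leq C(\varrho+t)^{2r-1-2p}$ for $0\leq p\leq r-1/2$. Hence
\[
\|Z\|\leq C(\varrho+t)^{2r-2},\qquad \|Z\|_1\leq C(\varrho+t)^{2r-4}.
\]
Regard \eqref{U}, \eqref{B} as a quasilinear first order system for the pair
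$(U,B)$, and let $\mathcal L$ be its linearization at $(\bar U,\bar B)$. Taylor's
formula gives $\mathcal LZ=O(|Z|^2+|Z||\nabla Z|)+O(t^\infty)$. Therefore
\begin{equation}\label{LZ}
\|\mathcal LZ(t)\|_{L^1}\leq C(\varrho+t)^{4r-6}.
\end{equation}

\textit{Step 3: a test function.} Let $y$ be the Lagrangian coordinate of the
velocity field $\bar u$, with $y=x$ at $t=0$. Put $t=\varrho\tau$ and
$\mathsf S=\diag(H^{1/2},\varrho I)$. In the variables $(\tau,y)$,
\[
\mathcal M:=\varrho\,e^{-ink\cdot y}\,\mathsf S\mathcal L\mathsf S^{-1}
e^{ink\cdot y}=\partial_\tau-\varrho^{-1}M_1-M_2+\varrho\mathcal R.
\]
Here $M_1,M_2$ are evaluated on $(\bar U,\bar B)$ with $A=H$ and
$\xi=\nabla_x(k\cdot y)$. The remainder $\mathcal R$ is a first order
differential operator in $y$ whose coefficients are smooth functions of
$(\varrho\tau,y,\varrho)$. Expanding in $\varrho$, the adjoint of $\mathcal M$
for the measure $d\tau\,dy$ is
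\[
\mathcal M^*\sim\varrho^{-1}M_1-(\partial_\tau+M_2^*-\tau\dot M_1)
+\sum_{p\geq1}\varrho^p\mathcal M_p.
\]
From here on the matrices are evaluated at $t=0$, where $\xi=k$, and $\dot M_1$
is the derivative in $t$. The $\mathcal M_p$ are differential operators in $y$
with coefficients polynomial in $\tau$.

Choose $0\leq\zeta\in C^\infty(\T)$, not identically zero and supported where
$Q(k)\neq0$. Let $\mathcal C$ be the class of smooth functions of
$(\tau,y)\in[0,\infty)\times\T$ that are supported in
$y\in\operatorname{supp}\zeta$ and whose derivatives of all orders are
$O(e^{-c\tau})$, for some $c>0$ depending on the function. We look for
$a_l\in\mathcal C$ such that $M_1a_0=0$ and
\begin{equation}\label{recursion}
M_1a_{l+1}=(\partial_\tau+M_2^*-\tau\dot M_1)a_l
-\sum_{p=1}^l\mathcal M_pa_{l-p},\qquad l\geq0.
\end{equation}
This equation determines $(I-\Pi)a_{l+1}$, provided that $\Pi$ annihilates its
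right hand side. By Lemma \ref{algebra}(i), that condition reads
\begin{equation}\label{ode}
(\partial_\tau+N^*)\Pi a_l=g_l,
\end{equation}
where $g_l=\Pi g_l\in\mathcal C$ is determined by $(I-\Pi)a_l$ and
$a_0,\dots,a_{l-1}$. We have $g_0=0$, and we take
\[
a_0:=e^{-\lambda\tau}\zeta\,P_0^*P_0(E\mathbf e,0).
\]
For $l\geq1$, split \eqref{ode} with the projectors $P_j^*$. The component $j=0$
has the eigenvalue $\lambda>0$, and we integrate it from $\tau=0$ with zero
initial value. The other eigenvalues have real part $\leq0$, and we integrate
those components from $\tau=+\infty$. In each case Duhamel's formula gives an
element of $\mathcal C$, because derivatives in $y$ only produce polynomial
factors. This constructs all the $a_l$. For an integer $L\geq4r$, the sum
$a=\sum_{l\leq L}\varrho^la_l$ satisfies
\[
|a|\leq Ce^{-c\tau},\qquad|\mathcal M^*a|\leq C\varrho^Le^{-c\tau},
\qquad0\leq\tau\leq T/\varrho.
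\]

\textit{Step 4: conclusion.} The function $Y:=e^{-ink\cdot y}\mathsf SZ$ is
bounded. By \eqref{LZ},
$\|\mathcal MY(\tau)\|_{L^1}\leq C\varrho^{4r-5}(1+\tau)^{4r-6}$. The identity
\[
\langle Y,a\rangle\Big|_{\tau=0}^{\tau=T/\varrho}
=\int_0^{T/\varrho}\left(\langle\mathcal MY,a\rangle
-\langle Y,\mathcal M^*a\rangle\right)d\tau
\]
then gives $|\langle Y(0),a(0)\rangle|\leq C\varrho^{4r-5}$. On the other hand,
$Y(0)=\frac\eps2(1+e^{-2ink\cdot y})(E\mathbf e,0)$, so
\[
\langle Y(0),a(0)\rangle=\frac\eps2\left(\int\zeta\,|P_0(E\mathbf e,0)|^2dy
+O(\varrho)\right).
\]
The integral is positive by Lemma \ref{algebra}(iii). Thus
$\eps\leq C\varrho^{4r-5}=Cn^{5/2-2r}$ for large $n$.\epf

We can now prove the main result of this section. Note that $r=s$ is allowed for
every $s>7/2$.

\begin{theorem}\label{dichotomy}
Let $r>7/2$ and $r\leq s<2r-5/2$. Let $(\sigma_*,\gamma_*)$ be a smooth reference
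pair whose phase space $\mathcal P^s$ is not empty. The following are
equivalent:
\begin{enumerate}
\item[\bf(i)] The connection $\gamma_*$ is flat.
\item[\bf(ii)] For every point of $\mathcal P^s$, the system \eqref{PCF} has a
unique solution in $C([0,T];H^s)$ for some $T>0$, and this solution depends
continuously on the point.
\item[\bf(iii)] The points of $\mathcal P^s$ for which \eqref{PCF} has a solution
in $L^\infty(0,T;H^r)$, for some $T>0$, form a set that is not meagre.
\end{enumerate}
\end{theorem}
\pf Proposition \ref{flat} shows that (i) implies (ii), and (ii) implies (iii) by
Baire's theorem.

Suppose that $\gamma_*$ is not flat. Let $\mathcal Z_R\subset\mathcal P^s$ be the
set of points that have a solution on $[0,1/R]$ with values in $\mathcal K_R$
and with $\|U\|_{L^\infty H^r}\leq R$. The set in (iii) is the union of the
$\mathcal Z_R$. Each $\mathcal Z_R$ is closed, because such solutions are bounded
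in $W^{2,\infty}$ and one can pass to the limit along a subsequence converging in
$C^1$.

Assume that $\mathcal Z_R$ has nonempty interior. By density the interior
contains a point with smooth momenta. Its connection is not flat, so by Lemma
\ref{perturb}(i) the interior contains a point whose datum $\bar U_0$ is smooth
and has $Q\neq0$ at some $x_0$. A nonzero quadratic form does not vanish on all
of $\mathbb Z^3$, so Proposition \ref{polynomial} applies to $\bar U_0$. Choose
$s<s'<2r-5/2$ and $\eps=n^{-s'}$. The perturbation
$\eps\,\mathbf e\cos(nk\cdot x)$ of the momentum tends to zero in $H^s$, so the
perturbed point belongs to $\mathcal Z_R$ for large $n$. The proposition gives
$n^{-s'}\leq Cn^{5/2-2r}$, which is false for large $n$. Hence every
$\mathcal Z_R$ is nowhere dense and (iii) fails.\epf

\section{Nonexistence for Smooth Data}\label{Smooth}

When $Q$ is definite, the splitting in Lemma \ref{algebra} is available in every
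direction $\xi$. This allows us to replace the polynomial bound of Proposition
\ref{polynomial} by an exponential one, and to work locally in space. We denote
by $\mathbf e_1,\mathbf e_2,\mathbf e_3$ the standard basis of $\R^3$.

\begin{proposition}\label{exponential}
Let $\mathcal D$ be a ball with center $x_0$ and let $R\in\mathbb N$. Let
$\mathcal Y$ be the set of solutions of \eqref{PCF} on $[0,1/R]\times\mathcal D$
with values in $\mathcal K_R$ and $W^{2,\infty}$ norm at most $R$. Let
$U\in\mathcal Y$ be such that $Q$ is definite at $(0,x_0)$.

There is a ball $\mathcal D_0\subset\mathcal D$ with the following property. For
each nonzero real $\zeta\in C_c^\infty(\mathcal D_0)$ there are $c,C,n_0>0$ such
that, if $n\geq n_0$ and $U'\in\mathcal Y$ satisfies
\[
U'(0)=U(0)+\eps\,\iota\mathbf e_1\,\zeta\cos(nx_3),
\]
then $|\eps|\leq Ce^{-c\sqrt n}$.
\end{proposition}
\pf Take $x_0=0$. Constants below do not depend on $n,\eps,U'$.

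\textit{Step 1: localization.} With $V:=HW$, equations \eqref{difference} become
\begin{equation}\label{Veq}
H^{-1}D_tV+J^k\partial_kV-\iota Fb=O(|V|),\qquad
D_tb-\mathsf C^k\iota^T\partial_kV=\mathsf ab+O(|V|).
\end{equation}
Extend $U$ to small negative times as a $W^{2,\infty}$ function, and $\mathsf a$
as a Lipschitz function. Fix $0<\ell<\min(1,1/R)$ so small that
$\{|x|\leq3\ell\}\subset\mathcal D$, and that $U\in\mathcal U$ and $Q$ is definite
for $|x|\leq3\ell$, $|t|\leq\ell$. Let $\mathcal D_0=\{|x|<\ell\}$. At $t=0$ we
have $b=0$ everywhere and $V=0$ outside $\operatorname{supp}\zeta$. For
$x\notin\mathcal D_0$ we extend $(V,b)$ by zero to $t<0$. The extension is
Lipschitz and solves \eqref{Veq} almost everywhere.

Let $\psi\geq0$ be a smooth function that vanishes exactly on
$\overline{\mathcal D_0}$ and is small in $C^1$. Use $t':=t+\psi(x)$ as the time
variable. If $T>0$ is small, then for $0\leq t'\leq T$ the pair $(V,b)$ is defined
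on $|x|\leq3\ell$ and vanishes for $|x|\geq2\ell$. Put
\[
\alpha:=1+u\cdot\nabla\psi,\quad v:=u/\alpha,\quad
D':=\partial_{t'}+v\cdot\nabla,\quad\Gamma\xi:=\xi-(v\cdot\xi)\nabla\psi.
\]
In the new variables $D_t$ becomes $\alpha D'$ and $\nabla$ becomes
$\Gamma\nabla+(\nabla\psi)D'$. Since $\nabla\psi$ is small, $\alpha>0$, $\Gamma$
is invertible, and
\[
A:=\left(\alpha H^{-1}+J(\nabla\psi)\right)^{-1}
\]
is symmetric and positive definite. Set $z:=A^{-1/2}V$ and
$\beta:=b-\alpha^{-1}\mathsf C(\nabla\psi)\iota^TV$. Then \eqref{Veq} takes the
form
\begin{equation}\label{model}
\left\lbrace
\begin{array}{l}
\vspace{0.15cm}D'z+A^{1/2}J(\Gamma\nabla)A^{1/2}z-EF\beta=O(|z|),\\
D'\beta-\alpha^{-1}\mathsf C(\Gamma\nabla)E^Tz
=\alpha^{-1}\mathsf a\beta+O(|z|),
\end{array}\right.
\end{equation}
where derivatives act only on $z$ and $\beta$. The matrix $\alpha^{-1}\mathsf C$
is the matrix $\mathsf C$ associated with $B/\alpha$, for which $Q$ is still
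definite. On $\mathcal D_0$ we have $A=H$, so the initial values are
\begin{equation}\label{initial}
z|_{t'=0}=\eps\,E\mathbf e_1\,\zeta\cos(nx_3),\qquad\beta|_{t'=0}=0.
\end{equation}

Extend $(z,\beta)$ by zero to $\T$. Compose all coefficients with a smooth map
$\T\to\{|x|<3\ell\}$ that is the identity on $\{|x|\leq2\ell\}$. Then
\eqref{model} holds on $[0,T]\times\T$, and $Q$ is definite everywhere. The
coefficients are Lipschitz in $(t',x)$, and $v\in W^{2,\infty}$. We now write $t$
for $t'$.

\textit{Step 2: reduction to a paradifferential system.} Let
$X:=(z,\jb^{-1/2}\beta)$. It is bounded in $L^\infty H^1$, and $\partial_tX$ is
bounded in $L^\infty L^2$, which justifies the computations below. Let
$\mathcal S$ be the skew-adjoint part of $T_{iv\cdot\xi}$. It differs from
$T_{iv\cdot\xi}$ by an operator of order zero. We write $O(X)$ for a term whose
$L^2$ norm is at most $C\|X(t)\|$, and we claim that
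\begin{equation}\label{X}
(\partial_t+\mathcal S)X=T_MX+O(X),\qquad M:=|\xi|M_1+|\xi|^{1/2}M_2.
\end{equation}
Here the matrices of \S\ref{Mode} are evaluated at the vector $\Gamma\xi/|\xi|$,
with $B/\alpha$ in place of $B$.

Indeed, replace the coefficients on the left of \eqref{model} by paraproducts. By
Theorem \ref{Bony}(iii), the errors are bounded by $C\|X\|$, in $L^2$ for the first
equation and in $H^{-1/2}$ for the second. For the term $v\cdot\nabla\beta$ this
follows from
\[
(v^k-T_{v^k})\partial_k\beta=\partial_k\left[(v^k-T_{v^k})\beta\right]
-(\dv v-T_{\dv v})\beta,
\]
since $\dv v$ is Lipschitz. The right hand sides of \eqref{model} obey the same
bounds. Applying $\jb^{-1/2}$ to the second equation and using Theorem
\ref{Bony}(ii), we obtain \eqref{X}.

\textit{Step 3: separation of the modes.} By Lemma \ref{algebra}(i),
\[
(I+|\xi|^{-1/2}K)M=(|\xi|M_1+|\xi|^{1/2}N)(I+|\xi|^{-1/2}K)
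\]
modulo a symbol of order zero. Put $\Lambda:=\lambda|\xi|^{1/2}$ and
\[
L_j:=P_j(I+|\xi|^{-1/2}K),\quad Y_j:=T_{L_j}X\quad(j\leq4),\qquad
Y_5:=\jb^{-1}X.
\]
The operators $T_{\partial_tL_j}$ and $[\mathcal S,T_{L_j}]$ have order zero, the
second because $iv\cdot\xi$ is scalar. Lemma \ref{algebra}(ii) therefore gives
\begin{equation}\label{Yj}
\begin{aligned}
(\partial_t+\mathcal S)Y_j&=i^jT_\Lambda Y_j+O(X)\qquad(j\leq3),\\
(\partial_t+\mathcal S)Y_4&=T_{|\xi|M_1}Y_4+O(X),\qquad\partial_tY_5=O(X).
\end{aligned}
\end{equation}
Also $\|X-\sum_{j\leq4}Y_j\|\leq C\|X\|_{-1/2}\leq C\|X\|^{1/2}\|Y_5\|^{1/2}$.
Hence $\sum_{j\leq5}\|Y_j\|^2$ is comparable to $\|X\|^2$.

Let $\mathcal A:=T^*_{\Lambda^{1/2}}T_{\Lambda^{1/2}}+I$. By Theorem \ref{Bony},
$\mathcal A-T_\Lambda-I$ has order $-1/2$ and
$T_{\Lambda^{-1/2}}T_{\Lambda^{1/2}}-I$ has order $-1$. Thus
$\langle\mathcal Ay,y\rangle$ is comparable to $\|y\|^2_{1/4}$. The operators
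$\dot{\mathcal A}$ and $[\mathcal S,\mathcal A]$ have order $1/2$, so
\begin{equation}\label{C0}
\left|\left\langle(\dot{\mathcal A}+[\mathcal S,\mathcal A])y,y\right\rangle
\right|\leq C_0\langle\mathcal Ay,y\rangle.
\end{equation}
In \eqref{Yj}, the symbols for $j=1,3,4$ are skew-Hermitian, and for $j=2$ the
operator is $-\mathcal A$ up to order zero. Consequently
\begin{equation}\label{others}
\frac d{dt}\sum_{j=1}^5\|Y_j\|^2\leq C\|X\|^2.
\end{equation}

\textit{Step 4: a monotone quantity.} For $\tau\geq1$ set
\[
\varphi(t):=\tau e^{-(C_0+1)t},\qquad\Phi(t):=\int_0^t\varphi,\qquad
y:=e^{-\Phi}Y_0,
\]
\[
\mathcal I:=\langle(\mathcal A-\varphi)y,y\rangle,\qquad
\mathcal N:=e^{-2\Phi}\sum_{j=1}^5\|Y_j\|^2.
\]
By \eqref{Yj}, $\partial_ty=(\mathcal A-\varphi)y-\mathcal Sy+g$ with
$\|g\|\leq Ce^{-\Phi}\|X\|$. Therefore
\begin{align*}
\dot{\mathcal I}&=2\|(\mathcal A-\varphi)y\|^2
+2\operatorname{Re}\langle(\mathcal A-\varphi)y,g\rangle
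+\langle(\dot{\mathcal A}+[\mathcal S,\mathcal A])y,y\rangle
-\dot\varphi\|y\|^2\\
&\geq\|(\mathcal A-\varphi)y\|^2-\|g\|^2-C_0\mathcal I+\varphi\|y\|^2\\
&\geq\varphi\|y\|^2-Ce^{-2\Phi}\|X\|^2.
\end{align*}
The second line uses \eqref{C0} and
$\langle\mathcal Ay,y\rangle=\mathcal I+\varphi\|y\|^2$. The third uses
$C_0\mathcal I\leq\|(\mathcal A-\varphi)y\|^2+\frac14C_0^2\|y\|^2$. By
\eqref{others},
$\dot{\mathcal N}\leq-2\varphi\mathcal N+Ce^{-2\Phi}\|X\|^2$. Hence
\[
\frac d{dt}(\mathcal I-\mathcal N)\geq(c\varphi-C)e^{-2\Phi}\|X\|^2\geq0
\quad\text{on }[0,T],
\]
as soon as $\tau$ exceeds a constant $\tau_0$. Since
$\mathcal I(T)\leq Ce^{-2\Phi(T)}\|X(T)\|^2_{1/4}\leq Ce^{-c\tau}$, we conclude
that
\begin{equation}\label{key}
\|Y_0(0)\|_{1/4}^2\leq C\tau\|X(0)\|^2+Ce^{-c\tau}\qquad
\text{for all }\tau\geq\tau_0.
\end{equation}

\textit{Step 5: the initial value.} By \eqref{initial},
$X(0)=\eps w\cos(nx_3)$, where $w:=\zeta\,(E\mathbf e_1,0)$ is a fixed Lipschitz
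function. Theorem \ref{Bony} shows that
\[
\left\|Y_0(0)-\eps\,T_{P_0w}\cos(nx_3)\right\|_{1/4}\leq C|\eps|n^{-1/4}.
\]
By \eqref{para}, $T_{P_0w}e^{\pm inx_3}=w_n^\pm e^{\pm inx_3}$, where $w_n^\pm$
has frequencies at most $n/4$ and converges in $L^2$ to
$P_0(x,\pm\mathbf e_3)w(x)$. This limit is not zero, by Lemma
\ref{algebra}(iii), because $\Gamma=I$ on $\mathcal D_0$. The two signs have
disjoint spectra, so $\|Y_0(0)\|^2_{1/4}\geq c\eps^2\sqrt n$ for large $n$. Now
\eqref{key} reads
\[
c\eps^2\sqrt n\leq C\tau\eps^2+Ce^{-c\tau}.
\]
Taking $\tau$ to be a small multiple of $\sqrt n$ completes the proof.\epf

\begin{theorem}\label{smooth}
Let $\mathcal X$ be $C^\infty(\T)$, or $\mathcal G^\theta_\delta$ with $\theta>2$
and $\delta>0$.
\begin{enumerate}
\item[\bf(i)] A generic datum $U_0\in\mathcal X$ has the following property. If
$Q$ is definite at a point $x_0$, then for no $T>0$ and no neighborhood
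$\mathcal D$ of $x_0$ does \eqref{PCF} have a solution in
$W^{2,\infty}([0,T]\times\mathcal D)$ with initial value $U_0$.
\item[\bf(ii)] The same is true for a generic momentum $m_0\in\mathcal X$, when
smooth $\kappa_0,\sigma_0,\gamma_0$ are prescribed.
\item[\bf(iii)] Let $\dim\mathcal O\geq3$ and $x_0\in\T$. Every smooth datum with
flat connection is a $C^\infty$ limit of data that have no $W^{2,\infty}$
solution near $x_0$, for any positive time.
\end{enumerate}
\end{theorem}
\pf For a ball $\mathcal D$ with rational center and radius and for
$R\in\mathbb N$, let $\mathcal Z(\mathcal D,R)$ be the set of data with two
properties: $|Q(\xi)|\geq|\xi|^2/R$ at the center of $\mathcal D$, and the
restriction of the datum to $\mathcal D$ is the initial value of an element of
the set $\mathcal Y$ of Proposition \ref{exponential}. Definiteness is an open
condition, so these countably many sets contain all data that violate (i). They
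are closed in the open set of data with values in $\mathcal U$, by the
Arzel\`a-Ascoli theorem.

Let $U_0\in\mathcal Z(\mathcal D,R)$. Apply Proposition \ref{exponential} to a
corresponding solution, with a cutoff $\zeta$ of Gevrey order two, and put
$\eps_n=\exp(-\sqrt n/\log n)$. The norm of $\zeta\cos(nx_3)$ is
$O(\exp(\delta n^{1/\theta}))$ in $\mathcal G^\theta_\delta$ and $O(n^p)$ in
$C^p$. Hence
\[
U_0+\eps_n\,\iota\mathbf e_1\,\zeta\cos(nx_3)\longrightarrow U_0
\quad\text{in }\mathcal X.
\]
By the proposition, these data lie outside $\mathcal Z(\mathcal D,R)$ for large
$n$. So $\mathcal Z(\mathcal D,R)$ has empty interior, which proves (i). Only the
momentum has been perturbed, so the same argument proves (ii).

The data for which $Q$ is definite at $x_0$ form an open subset of $C^\infty$.
By (i) and Baire's theorem, those without a solution are dense in it. Thus (iii)
follows from Lemma \ref{perturb}(ii).\epf

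\section{Existence in the Gevrey Class of Order Two}\label{Gevrey}

The restriction $\theta>2$ in Theorem \ref{smooth} cannot be removed. The
couplings between $U$ and $B$ cost half a derivative, and a shrinking Gevrey
radius of order two returns exactly that amount.

For $0\leq\delta\leq1$ put $\Theta_p:=\jb^p\exp(\delta\jb^{1/2})$ and
$|f|_p:=\|\Theta_pf\|$.

\begin{lemma}\label{products}
For $3\leq p\leq5$, uniformly in $\delta$,
\[
|af|_p\leq C|a|_p|f|_p,\qquad
\left\|[\Theta_p,a]\partial_kf\right\|_{-1/4}\leq C|a|_p|f|_{p+1/4}.
\]
\end{lemma}
\pf The weight $w(\xi)=\exp(\delta\langle\xi\rangle^{1/2})$ satisfies
$w(\xi)\leq w(\xi-\eta)w(\eta)$. Moreover
$\sum_\xi\langle\xi\rangle w(\xi)|\hat f(\xi)|\leq C|f|_3$. The first inequality
follows from Young's convolution inequality. For the second, the mean value
theorem gives
\[
|\Theta_p(\xi)-\Theta_p(\eta)|\,|\eta|\,\langle\xi\rangle^{-1/4}
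\leq C\langle\xi-\eta\rangle w(\xi-\eta)\,\Theta_{p+1/4}(\eta)
\]
when $|\xi-\eta|\leq|\eta|/2$. Otherwise the left hand side is at most
$C\Theta_p(\xi-\eta)\langle\eta\rangle w(\eta)$. Young's inequality applies to
both bounds.\epf

\begin{theorem}\label{gevrey}
Suppose that $h$ and $h_0$ are real analytic. For every datum $U_0$ of Gevrey
order two there are $T,\delta_1>0$ and a solution
$U\in C([0,T];\mathcal G^2_{\delta_1})$ of \eqref{PCF}. Two solutions of this kind
with the same datum coincide.
\end{theorem}
\pf We solve \eqref{U}, \eqref{B} with $B$ as an independent unknown, whose
initial value $B_0$ is the curvature of $\gamma_0$. By Lemma \ref{form}, the
curvature of $\gamma$ then solves the same linear transport equation as $B$, so
the two coincide.

\textit{The coefficients.} Let $\mathcal K\subset\mathcal U$ be a compact
neighborhood of the range of $U_0$. Each coefficient $a(U)$ of the system is
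holomorphic and bounded on the polydiscs of some radius $2\varrho$ centered in
$\mathcal K$. Let $\bar U(x)$ be a trigonometric polynomial with values in
$\mathcal K$. Cauchy's inequalities, used for $x$ in a thin complex strip, give
$|\partial^\alpha a(\bar U)/\alpha!|_4\leq C(\bar U)\varrho^{-|\alpha|}$. By
Taylor expansion and Lemma \ref{products}, the map $W\mapsto a(\bar U+W)$ is
bounded and Lipschitz for $|\cdot|_4$ on a ball $|W|_4\leq\varrho_1$. The radius
$\varrho_1$ does not depend on $\bar U$ or $\delta$. We take it so small that
$\bar U+W$ stays in a fixed compact subset of $\mathcal U$.

\textit{The estimate.} Choose $\delta_0\in(0,1]$ such that $|U_0|_5<\infty$ for
$\delta=\delta_0$. Let $\delta(t)=\delta_0-Lt$, with $L$ to be chosen. Write
$U=\bar U+W$ and $B=\bar B+b$, where $\bar U,\bar B$ are time independent
trigonometric polynomials, and set
\[
\mathcal E:=\langle H(U)\Theta_4W,\Theta_4W\rangle+|b|_{7/2}^2,\qquad
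\mathcal E_1:=|W|^2_{17/4}+|b|^2_{15/4}.
\]
On the ball above, $\mathcal E$ is comparable to $|W|_4^2+|b|^2_{7/2}$, with
constants independent of $\bar U$. Fix $\eps_0$ such that
$\mathcal E\leq\eps_0$ implies $|W|_4\leq\varrho_1/2$. Then choose
$\bar U,\bar B$ so close to $U_0,B_0$ that $\mathcal E(0)\leq\eps_0/2$.

Apply $\Theta_4$ to \eqref{U} and $\Theta_{7/2}$ to \eqref{B}. As long as
$\mathcal E\leq\eps_0$, the contributions to $\dot{\mathcal E}$ are as follows.
\begin{itemize}
\item The symmetric first order terms, after integration by parts, are bounded by
a constant. So are the terms coming from $\partial_tH$, $f(U)$, $[\nu,B]$,
$\nabla\bar U$, and $\nabla\bar B$.
\item The commutators are bounded by $C\mathcal E_1$, by Lemma \ref{products}.
\item The two coupling terms are bounded by
\[
C|FB|_{15/4}|W|_{17/4}+C|\mathsf C^k\iota^TH\partial_kU|_{13/4}|b|_{15/4}
\leq C(1+\mathcal E_1).
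\]
\item The derivative of the weight contributes at most $-cL\mathcal E_1+CL$,
because $H$ is positive definite and $[\jb^{1/4},H]$ is bounded from $L^2$ to
$H^{1/4}$.
\end{itemize}
Thus
\begin{equation}\label{gevreyestimate}
\dot{\mathcal E}\leq(C-cL)\mathcal E_1+C(1+L).
\end{equation}
Take $L=C/c$. Then $\mathcal E\leq\eps_0$ and $\delta\geq\delta_0/2$ on a time
interval $[0,T]$ with $T>0$.

\textit{Construction and uniqueness.} Add $\eps\Delta W$ and $\eps\Delta b$ to the
right hand sides, with $0<\eps\leq1$. The nonlinear terms lose one derivative in
the norm $|W|_4+|b|_{7/2}$. Duhamel's formula and the contraction principle
therefore give a local solution. It gains one derivative in $L^2$ in time, and
it can be continued as long as $\mathcal E\leq\eps_0$. The added terms contribute
at most a constant to \eqref{gevreyestimate}, since
$\langle H\Delta Z,Z\rangle\leq C\|Z\|^2$. So these solutions exist on $[0,T]$
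with uniform bounds. A subsequence converges, as $\eps\to0$, to a solution in
$C([0,T];\mathcal G^2_{\delta_0/2})$.

For two solutions in $C([0,T];\mathcal G^2_{\delta_1})$ with the same datum, repeat
the estimate with $\delta_0<\delta_1$ and with $(W,b)$ their difference. By the
Lipschitz bound on the coefficients, every term is now quadratic in the
difference. For a short time we get
$\dot{\mathcal E}\leq(C-cL)\mathcal E_1+C(1+L)\mathcal E$, and hence
$\mathcal E=0$. The argument can be restarted at any time up to which the two
solutions agree.\epf

\section{Applications}\label{Applications}

We refer to \cite{GBRa2009} for the derivation of each of the following models
from its Hamiltonian. What has to be checked here is hypothesis (C).

\subsection{Micropolar and Polymeric Liquid Crystals}\label{LC}

In Eringen's micropolar theory, $\mathcal O=SO(3)$, $\gamma$ is the wryness
tensor, and $B$ is the disclination density. With $\rho$ the mass density and $j$
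the positive definite microinertia, the energy density is
\[
h=\frac{|m|^2}{2\rho}+\frac{\kappa\cdot j^{-1}\kappa}{2\rho}
+\rho\Psi(\rho^{-1},j,\gamma).
\]
We take $\sigma=(\rho,\rho j)$. This change of the advected variables is
equivariant, so it does not alter the equations. Assume that $\rho\Psi$ has a
positive definite Hessian in $(\rho,\gamma)$ for each $j$. This is the case if
$\rho\Psi$ is the sum of an internal energy $e(\rho)$ with $e''>0$ and a
quadratic polynomial in $\gamma$ with positive definite leading part. The
coefficients of the polynomial may depend on $j$, and its linear part may
describe chirality.

On variations with $\delta j=0$, the Hessian of $h$ is
\[
\rho|\delta u|^2+\rho\,\delta\nu\cdot j\,\delta\nu
+(\rho\Psi)''(\delta\rho,\delta\gamma),
\]
which is positive definite. The function $h_0=\frac L2\rho|j|^2$ is homogeneous of
degree one in $\sigma$, and its Hessian is $L\rho|\delta j|^2$. Hence (C) holds on
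any relatively compact set of states if $L$ is large.

Since $\dim SO(3)=3$, Theorems \ref{dichotomy} and \ref{smooth} apply in full.
\textit{The non-dissipative micropolar liquid crystal equations are well posed
without disclinations. Every smooth disclination-free state, including the
uniform state at rest, is a $C^\infty$ limit of data that have no local $C^2$
solution.} The same argument applies to the microstretch theory of polymeric
liquid crystals, where $\mathcal O=CSO(3)$.

\hd{Uniform double twist.} Let $\rho\Psi=e(\rho)+\frac12K_0|\gamma|^2$. The state
with $u=\nu=0$, constant $\rho$, $j=j_0I$, and $\gamma^a_i=q_0\delta^a_i$ is an
equilibrium. It has $B^a=q_0^2\mathbf e_a$ and $\pi_a=K_0q_0\mathbf e_a$, so
\[
Q(\xi)=K_0q_0^3|\xi|^2.
\]
For $q_0\neq0$, Theorem \ref{smooth}(ii) shows that a generic small smooth
initial velocity in this texture produces a datum with no $C^2$ solution near any
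point.

\subsection{Superfluids}\label{SF}

In the two-fluid model of \cite{HoKu1987}, $\mathcal O=S^1$, $\kappa=\rho$ is the
mass density, $\sigma=S>0$ is the entropy density, $\gamma=v_s$ is the superfluid
velocity, and $u=v_n$ is the normal velocity. For the internal energy
$e(\rho,S)+\frac12\rho_s(\rho,S)|v_s-v_n|^2$ one has
\[
h=\frac{|m-\rho_sv_s|^2}{2\rho_n}+\frac12\rho_s|v_s|^2+e(\rho,S),\qquad
\rho_n=\rho-\rho_s.
\]
If $0<\rho_s<\rho$ and $e$ has a positive definite Hessian, then (C) holds with
$h_0=0$ for small velocities. We have
\[
Q(\xi)=\rho_s\left((v_s-v_n)\cdot\xi\right)\left(\curl v_s\cdot\xi\right).
\]
By Theorem \ref{dichotomy}, \textit{Landau's condition $\curl v_s=0$ is necessary
and sufficient for Sobolev well-posedness on an orbit of these equations.} The
form $Q$ is never definite, so Theorem \ref{smooth} gives no information here.
For small velocities $\Sigma$ is close to $\rho_n^{-1}I$, and \eqref{rate} agrees
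with the short wave limit of the inviscid, unmagnetized dispersion relation of
\cite{vHLe2008}.

\subsection{Core Energy and Planar Flows}\label{Core}

We end with two settings in which defects are compatible with a Sobolev theory.
They show that the nonexistence is caused by the bending of defect lines that
have no tension.

\hd{Yang-Mills core energy.} Suppose that $\mathfrak o$ has an
$\operatorname{Ad}$-invariant inner product, for which our basis is orthonormal.
Add $\frac\epsilon2\int|B|^2$ to the Hamiltonian, with $\epsilon>0$, as in
Yang-Mills magnetohydrodynamics. This adds $\epsilon\curl^\gamma B$ to $\pi$, where
$\curl^\gamma$ is the covariant curl. Since $\dv^\gamma\curl^\gamma B=0$, the only
change in \eqref{U}, \eqref{B} is the additional force
\[
\epsilon(\curl^\gamma B)^a\times B^a=\epsilon(\mathsf C^k)^T\partial_kB
+\text{terms without derivatives}.
\]
The system for $(U,B)$ is then symmetrized by $\diag(H,\epsilon I)$. By Theorem
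\ref{Kato}, it is well posed for all data with $U_0,B_0\in H^s$, $s>5/2$. This
symmetrization is of the type used in \cite{PePaRoGr2018}. It degenerates at
$\epsilon=0$, where Theorem \ref{dichotomy} shows that well-posedness is in fact
lost.

\hd{Planar flows.} On $\mathbb T^2$ the curvature is an $\mathfrak o$-valued
density and the term $(B\cdot\nabla)u$ is absent. If $\sigma$ contains a positive
scalar density $\rho$, then $D_t(B/\rho)=[\nu,B/\rho]$. The system for
$(U,B/\rho)$ is symmetrized by $\diag(H,I)$, so it is well posed for
$U_0,B_0\in H^s$, $s>2$.

\end{document}
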